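\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}_{\mathcal{G}}}
\DeclareMathOperator{\spn}{span}

\title{A short convergence proof for Ginelli's algorithm\\ in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginelli's algorithm approximates covariant Lyapunov vectors by a forward and
a backward pass along a trajectory. Noethen proved that, for quasi-compact
semi-invertible cocycles on Hilbert spaces, it converges for almost every
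input, at an exponential rate determined by the gaps in the Lyapunov spectrum.

We give a short proof of this theorem in its full generality. A single
inequality between two angles controls both passes. Genericity of the
admissible inputs comes from the fact that a monic polynomial in one variable
is rarely small.
\end{abstract}

\noindent\textbf{Keywords:} Ginelli algorithm; covariant Lyapunov vectors;
Oseledets splitting; prevalence

\tableofcontents

\section{Introduction}

The \emph{multiplicative ergodic theorem} (MET) sorts the perturbations of a
trajectory into \emph{Oseledets spaces} according to their growth rates. Unit
vectors that span these spaces and are carried along by the dynamics are known
as \emph{covariant Lyapunov vectors} (CLVs). The algorithm of Ginelli et al.\
\cite{Ginelli07} computes them by pushing a random frame from the past into
the future and pulling a second frame, chosen in its span, back to the present.

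Early analyses of the algorithm are due to Ershov and Potapov \cite{EP98} and
to Ginelli et al.\ \cite{Ginelli13}. Noethen gave a complete proof for
invertible systems in finite dimensions, based on singular value
decompositions \cite{N19}. He then treated Hilbert spaces \cite{N21}, in the
setting of the semi-invertible MET of Gonz\'alez-Tokman and Quas \cite{GTQ14};
see also his thesis \cite{Nthesis}. Our subject is the main result of
\cite{N21}, stated precisely as Theorem~\ref{thm:main} below.

\begin{theorem*}[Noethen]
For a cocycle on a Hilbert space that satisfies the hypotheses of the MET in
\cite{GTQ14}, almost every input makes Ginelli's algorithm converge to the
Oseledets spaces. For each space, the exponential rate is at least the smaller
of the two adjacent spectral gaps.
\end{theorem*}

The proof in \cite{N21} develops separate estimates for the two directions of
time, in nine auxiliary statements formulated for Banach spaces. It also needs
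two perturbation lemmas on Grassmannians and the main theorem of a companion
paper \cite{Ncomp}, which says that almost every subspace is well separated
from a given sequence of subspaces. We replace this material by two
observations.

First, let $L$ propagate over $n$ steps, and split the space into a fast and a
slow part at a spectral gap larger than $\gamma$. Then every vector $w$ with
$Lw\neq0$ obeys
\[
  \sin(w,\text{slow space})\cdot\sin(Lw,\text{fast space})\le Ce^{-\gamma n}.
\]
A lower bound for the first factor makes the second one small, which is
convergence of the forward pass. A lower bound for the second factor makes the
first one small, which is convergence of the backward pass. Thus no separate
theory of backward propagation is needed.

Second, the lower bound required by the forward pass concerns a sequence of
determinants. We perturb the input by a random series in which the $n$-th
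coefficient adds a multiple of the identity to the $n$-th matrix. Each
determinant becomes a characteristic polynomial, and a union bound gives
genericity at once. In \cite{Ncomp}, one good subspace is first constructed by
volume estimates, compactness and induction on the codimension, and genericity
requires a further argument.

Several ingredients are borrowed. The overall plan is Noethen's: start
transversally to the slow spaces, and use the triangular input matrix to obtain
a fixed angle for the backward pass. Read forward, the inequality above is the
classical estimate for subspace iteration; compare \cite[Lemma~3.2]{N21} and
the singular value versions in \cite{N19} and \cite[Appendix~A]{BPS19}. Random
series with weights $n^{-2}$ were used to prove prevalence by Hunt and Kaloshin
\cite{HK99}, and union bounds for determinants occur in \cite{Ncomp}. We do not
need the recent effective growth and angle estimates of Zaidan \cite{Z26}.

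Section~\ref{sec:setting} proves the genericity statement and recalls the MET.
Section~\ref{sec:clv} describes the algorithm and proves its convergence. Apart
from textbook facts, we quote only the MET of \cite{GTQ14}, Kingman's theorem
and Oseledets' theorem for matrices.

\section{Setting}\label{sec:setting}

Throughout, $H$ is a separable real Hilbert space with closed unit ball $B$,
$|\cdot|$ is the Euclidean norm, and $\N=\{1,2,\dots\}$.

\subsection{Grassmannians}

For closed subspaces $U,U'\subset H$, let $\dG(U,U')$ be the Hausdorff distance
between $U\cap B$ and $U'\cap B$. For $w\neq0$ put
$\sin(w,U):=\dist(w,U)/\|w\|$. If $0<\dim U=\dim U'<\infty$, then
\begin{gather}
  \dG(U,U')=\max_{u\in U\setminus\{0\}}\sin(u,U'),\label{eq:gap}\\
  \sin(w,U')\le\sin(w,U)+\dG(U,U').\label{eq:triangle}
\end{gather}
Indeed, orthogonal projections map $B$ into $B$, so one half of the Hausdorff
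distance is the maximum in \eqref{eq:gap}. It equals $\sqrt{1-s^2}$, where $s$
is the least singular value of the orthogonal projection $U\to U'$. The other
half comes from the adjoint map, which has the same singular values. For
\eqref{eq:triangle}, apply \eqref{eq:gap} to the orthogonal projection of $w$
onto $U$.

As in \cite{N21}, ``almost every'' in $H^k$ refers to \emph{prevalence}
\cite{OY05}. A Borel set $F\subset H^k$ is prevalent if there is a random
vector $g\in H^k$ with compactly supported law such that, for every $x\in H^k$,
almost surely $x+g\in F$.

\begin{lemma}\label{lem:generic}
For each $n\in\N$, let $V_{n,1}\supset\dots\supset V_{n,p}$ be closed subspaces
of $H$ of codimensions $0<k_1<\dots<k_p=k$. There is a prevalent set
$F\subset H^k$ of linearly independent tuples such that, for each
$x=(x_1,\dots,x_k)\in F$, there is $c>0$ with
\begin{equation}\label{eq:generic}
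  \sin(w,V_{n,j})\ge c\,n^{-4k}
\end{equation}
for all $n\in\N$, $j\le p$ and $0\ne w\in\spn(x_1,\dots,x_{k_j})$.
\end{lemma}

\begin{proof}
Choose orthonormal tuples $e_n=(e_{n,1},\dots,e_{n,k})\in H^k$ whose first
$k_j$ entries span $V_{n,j}^\perp$ for every $j$. For $1\le h\le k$ let
$M_{n,h}(x):=(\langle e_{n,\alpha},x_\beta\rangle)_{\alpha,\beta\le h}$, and
define the Borel set
\[
  F:=\Big\{x\in H^k:\ \inf_{n,h}\,n^{4h}\,|\det M_{n,h}(x)|>0\Big\}.
\]
Let $g:=\sum_n n^{-2}\tau_ne_n$, with $\tau_n$ independent and uniform on
$[0,1]$. Its range is a continuous image of $[0,1]^{\N}$, hence compact.

Fix $x\in H^k$, $n$, $h$ and $\varepsilon>0$, and condition on all $\tau_m$
with $m\neq n$. Since $M_{n,h}$ is linear and $M_{n,h}(e_n)=I$,
\[
  n^{2h}\det M_{n,h}(x+g)=\prod_{i=1}^h(\tau_n-\zeta_i)
\]
with complex numbers $\zeta_i$ that do not depend on $\tau_n$. Outside an event
of probability at most $2k\varepsilon n^{-2}$, every factor has modulus at
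least $\varepsilon n^{-2}$, and then
$n^{4h}|\det M_{n,h}(x+g)|\ge\varepsilon^h$. Summing over $n$ and $h$, we see
that $x+g\notin F$ has probability at most $4k^2\varepsilon$. As $\varepsilon$
is arbitrary, $F$ is prevalent.

Now let $x\in F$. It is linearly independent because $\det M_{1,k}(x)\neq0$.
Put $h=k_j$, $M=M_{n,h}(x)$ and $\rho=(\sum_\beta\|x_\beta\|^2)^{1/2}$. For
$w=\sum_{\beta\le h}\xi_\beta x_\beta$ we have
$|M\xi|=\dist(w,V_{n,j})\le\|w\|\le\rho|\xi|$. So all singular values of $M$
are at most $\rho$, and the least one is at least $\rho^{1-h}|\det M|$. Hence
$\dist(w,V_{n,j})\ge\rho^{-h}|\det M|\,\|w\|$, which gives \eqref{eq:generic}.
\end{proof}

\subsection{Multiplicative ergodic theorem}\label{sec:met}

Our standing assumptions are those of \cite{N21}. Let $\sigma$ be an
invertible, ergodic, measure-preserving transformation of a Lebesgue
probability space $(\Omega,\mathcal F,\Prob)$. Let $\cL(\omega)$ be bounded
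operators on $H$ such that $\omega\mapsto\cL(\omega)w$ is measurable for every
$w\in H$ and $\log^+\|\cL\|$ is integrable. Write
$\cL^{(n)}_\omega:=\cL(\sigma^{n-1}\omega)\cdots\cL(\omega)$ and
$\cL^{(0)}_\omega:=I$. The norm of $\cL^{(n)}_\omega$ has an almost surely
constant exponential growth rate $\lambda^*$. So does its index of compactness,
the infimum of the radii $r$ for which finitely many $r$-balls cover
$\cL^{(n)}_\omega B$; call this rate $\kappa^*$. We assume
\emph{quasi-compactness}: $-\infty\le\kappa^*<\lambda^*$.

The next statement collects Theorems~2.8 and~2.10, Remark~2.9 and Lemma~2.12 of
\cite{GTQ14}.

\begin{theorem}[MET]\label{thm:met}
There are $1\le l\le\infty$ exponents
$\lambda^*=\lambda_1>\lambda_2>\dots>\kappa^*$, multiplicities $m_j\in\N$, and
measurable families of closed subspaces $Y_j(\omega)$ and $V_{j+1}(\omega)$
with the following properties. Set $V_1(\omega):=H$, and
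$\lambda_{l+1}:=\kappa^*$ if $l<\infty$. For all $\omega$ in an invariant set
of full measure and all finite $j\le l$:
\begin{enumerate}
\item $V_j(\omega)=Y_j(\omega)\oplus V_{j+1}(\omega)$ and
  $\dim Y_j(\omega)=m_j$;
\item $\cL(\omega)Y_j(\omega)=Y_j(\sigma\omega)$ and
  $\cL(\omega)V_{j+1}(\omega)\subset V_{j+1}(\sigma\omega)$;
\item $\lim_n\frac1n\log\|\cL^{(n)}_\omega y\|=\lambda_j$ for
  $0\neq y\in Y_j(\omega)$, and\\
  $\limsup_n\frac1n\log\|\cL^{(n)}_\omega v\|\le\lambda_{j+1}$ for
  $v\in V_{j+1}(\omega)$;
\item the projection $P_j(\omega)$ onto
  $E_j(\omega):=Y_1(\omega)\oplus\dots\oplus Y_j(\omega)$ along
  $V_{j+1}(\omega)$ satisfies
  $\frac1n\log\|P_j(\sigma^n\omega)\|\to0$ as $n\to\pm\infty$.
\end{enumerate}
\end{theorem}

We put $k_j:=m_1+\dots+m_j$, $k_0:=0$ and $P_0:=0$.

The rates in (3) are uniform over unit vectors, and they also hold for orbit
segments that end at $\omega$. This is known, and is quoted as background in
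\cite[Section~2.2]{N21}; see \cite[Lemma~2.14]{GTQ14} and
\cite[Lemma~8.2]{FLQ10}. For completeness we derive it along the same lines
from two classical theorems \cite[Theorems~1.1 and~1.6]{Ruelle79}. In both, $T$
preserves $\Prob$, all functions are measurable, and limits may be $-\infty$.
\begin{itemize}
\item \emph{Kingman.} If $f_1^+$ is integrable and
  $f_{n+m}\le f_n+f_m\circ T^n$, then $f_n/n$ converges almost everywhere.
\item \emph{Oseledets.} Let $A(\omega)$ be square matrices with $\log^+\|A\|$
  integrable, and let $A_n=(A\circ T^{n-1})\cdots A$. Almost everywhere,
  $\frac1n\log|A_n\xi|$ converges for all $\xi\neq0$, and the least of these
  limits is the exponential growth rate of the least singular value of $A_n$.
\end{itemize}

\begin{lemma}\label{lem:rates}
Fix a finite $j\le l$ and set
\[
  a_n(\omega):=\big\|\cL^{(n)}_\omega|_{V_{j+1}(\omega)}\big\|,\qquad
  b_n(\omega):=\min_{y\in E_j(\omega),\,\|y\|=1}\|\cL^{(n)}_\omega y\|.
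\]
For almost every $\omega$, both with $\omega_n=\omega$ and with
$\omega_n=\sigma^{-n}\omega$,
\[
  \lim_{n\to\infty}\tfrac1n\log a_n(\omega_n)\le\lambda_{j+1},\qquad
  \lim_{n\to\infty}\tfrac1n\log b_n(\omega_n)=\lambda_j.
\]
\end{lemma}

\begin{proof}
Project a fixed dense sequence orthogonally onto $V_{j+1}(\omega)$ and onto the
$Y_i(\omega)$. This shows that $a_n$ is measurable and yields, by
Gram--Schmidt, a measurable orthonormal basis of $E_j(\omega)$. In these bases
$\cL$ acts on $E_j$ by matrices $A(\omega)$ with $\|A\|\le\|\cL\|$, and $b_n$
is the least singular value of their $n$-step product.

All four limits exist. For $a_n$, apply Kingman's theorem to $\log a_n$ over
$\sigma$ and to $\log a_n\circ\sigma^{-n}$ over $\sigma^{-1}$. For $b_n$, apply
Oseledets' theorem to $A$ over $\sigma$ and to the transpose
$A^{\top}\circ\sigma^{-1}$ over $\sigma^{-1}$. Replacing $\omega$ by
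$\sigma^{-n}\omega$ does not change the distribution of the $n$-th term, and
hence does not change the distribution of the limit. So it suffices to treat
$\omega_n=\omega$.

For $\nu>\lambda_{j+1}$, the operators $e^{-\nu n}\cL^{(n)}_\omega$ are
pointwise bounded on $V_{j+1}(\omega)$ by (3). The uniform boundedness
principle gives the claim for $a_n$. Also by (3), the growth rates of nonzero
vectors in $E_j(\omega)$ are $\lambda_1,\dots,\lambda_j$. Oseledets' theorem
gives the claim for $b_n$.
\end{proof}

\section{Computing covariant Lyapunov vectors}\label{sec:clv}

Let $\Omega'$ be a set of full measure on which Theorem~\ref{thm:met} and
Lemma~\ref{lem:rates} hold for all finite $j\le l$, and fix $\omega\in\Omega'$.
For integers $s\le t$, let $L_{s,t}:=\cL^{(t-s)}_{\sigma^s\omega}$ be the
propagator from time $s$ to time $t$. We write $E_j(t)$, $V_j(t)$ and $P_j(t)$
for the objects at $\sigma^t\omega$.

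\subsection{Ginelli algorithm}

Fix a finite $p\le l$ and let $k=k_p$. The input is a tuple
$x=(x_1,\dots,x_k)\in H^k$ and an upper triangular matrix
$R=(r_{\alpha i})\in\R^{k\times k}$. Put $W_j:=\spn(x_1,\dots,x_{k_j})$. For
runtimes $n_1,n_2\in\N$, the algorithm of \cite[Section~3.1]{N21} proceeds as
follows.
\begin{enumerate}
\item Compute $L_{-n_1,n_2}x_1,\dots,L_{-n_1,n_2}x_k$ and orthonormalize them
  by Gram--Schmidt to obtain $q_1,\dots,q_k$.
\item Form $y_i:=\sum_{\alpha\le i}r_{\alpha i}q_\alpha$ for $i\le k$.
\item Find $z_i\in L_{-n_1,0}W_p$ with $L_{0,n_2}z_i=y_i$.
\item Return the vectors $z_i/\|z_i\|$.
\end{enumerate}
These steps are well defined if $x$ is linearly independent, $L_{-n_1,n_2}$ is
injective on $W_p$, and $R$ is invertible. In that case the approximation of
$Y_j(\omega)$ is the $m_j$-dimensional space
\[
  Z_j=Z_j(n_1,n_2):=\spn\{z_i: k_{j-1}<i\le k_j\}.
\]
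Since steps 1 and 2 are triangular,
\begin{equation}\label{eq:flags}
  \spn(y_1,\dots,y_{k_j})=L_{-n_1,n_2}W_j
  \qquad\text{and}\qquad Z_j\subset L_{-n_1,0}W_j.
\end{equation}

\begin{theorem}[Convergence of Ginelli's algorithm]\label{thm:main}
Under the assumptions of Section~\ref{sec:met}, for every $\omega\in\Omega'$
there is a prevalent set $F\subset H^k$ with the following property. For every
$x\in F$ and every invertible upper triangular $R$, the algorithm is well
defined for all runtimes. With $\lambda_0:=\infty$, for all $j\le p$,
\begin{equation}\label{eq:main}
  \limsup_{N\to\infty}\ \sup_{n_1,n_2\ge N}
  \frac{\log\dG(Z_j,Y_j(\omega))}{\min(n_1,n_2)}
  \le-\min(\lambda_{j-1}-\lambda_j,\ \lambda_j-\lambda_{j+1}).
\end{equation}
More precisely, given numbers $0<\gamma_i<\lambda_i-\lambda_{i+1}$ for
$1\le i\le p$, there is $C$ such that
\begin{equation}\label{eq:tworates}
  \dG(Z_j,Y_j(\omega))\le C\big(e^{-\gamma_jn_1}+e^{-\gamma_{j-1}n_2}\big)
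\end{equation}
for all $n_1,n_2\in\N$, where the second term is omitted for $j=1$.
\end{theorem}

Lebesgue almost every upper triangular matrix is invertible, so
\eqref{eq:main} is \cite[Theorem~3.1]{N21}. The separation of the two runtimes
in \eqref{eq:tworates} is implicit in the proof given there.

From now on, $F$ is the set that Lemma~\ref{lem:generic} provides for
$V_{n,j}:=V_{j+1}(-n)$. We fix $x\in F$, an invertible upper triangular $R$,
and the numbers $\gamma_i$. Constants $C$ may change from line to line and may
depend on $\omega$, $x$, $R$ and the chosen rates, but never on the times.

\subsection{Forward-time estimates}

The following inequality serves both passes of the algorithm.

\begin{lemma}\label{lem:key}
Let $1\le j\le p$ and $0<\gamma<\lambda_j-\lambda_{j+1}$. There is $C$ such
that, for all $s\le0\le t$, we have $\ker L_{s,t}\subset V_{j+1}(s)$ and
\begin{equation}\label{eq:key}
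  \sin\big(w,V_{j+1}(s)\big)\cdot\sin\big(L_{s,t}w,E_j(t)\big)
  \le Ce^{-\gamma(t-s)}
  \qquad\text{whenever }L_{s,t}w\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L_{s,t}$, $P=P_j(s)$, $P'=P_j(t)$, $a=a_{t-s}(\sigma^s\omega)$ and
$b=b_{t-s}(\sigma^s\omega)$. By Theorem~\ref{thm:met}(2), $LP=P'L$, and $L$
maps $E_j(s)$ bijectively onto $E_j(t)$, so $b>0$. For every $w\in H$,
\begin{align*}
  \dist(w,V_{j+1}(s))&\le\|Pw\|\le b^{-1}\|LPw\|\le b^{-1}\|P'\|\,\|Lw\|,\\
  \dist(Lw,E_j(t))&\le\|L(w-Pw)\|\le a\,(1+\|P\|)\,\|w\|.
\end{align*}
The first line gives the statement on the kernel. Multiplying the two lines
bounds the left side of \eqref{eq:key} by $(1+\|P\|)\|P'\|\,a/b$. As
$L=L_{0,t}L_{s,0}$, this is at most
\[
  \Big[(1+\|P_j(s)\|)\,
    \frac{a_{|s|}(\sigma^s\omega)}{b_{|s|}(\sigma^s\omega)}\Big]\cdot
  \Big[\|P_j(t)\|\,\frac{a_t(\omega)}{b_t(\omega)}\Big].
\]
By Lemma~\ref{lem:rates} and Theorem~\ref{thm:met}(4), the brackets are at most
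$Ce^{-\gamma|s|}$ and $Ce^{-\gamma t}$, respectively.
\end{proof}

\begin{corollary}\label{cor:forward}
For all $1\le j\le p$, $n_1\ge1$ and $t\ge0$, the map $L_{-n_1,t}$ is injective
on $W_j$, and
\[
  \dG\big(L_{-n_1,t}W_j,E_j(t)\big)\le Ce^{-\gamma_jn_1}.
\]
\end{corollary}

\begin{proof}
Choose $\gamma$ with $\gamma_j<\gamma<\lambda_j-\lambda_{j+1}$, and let
$0\neq w\in W_j$. By \eqref{eq:generic},
$\sin(w,V_{j+1}(-n_1))\ge c\,n_1^{-4k}>0$. Lemma~\ref{lem:key} therefore gives
$L_{-n_1,t}w\neq0$ and
\[
  \sin(L_{-n_1,t}w,E_j(t))\le Cn_1^{4k}e^{-\gamma n_1}\le Ce^{-\gamma_jn_1}.
\]
Both spaces have dimension $k_j$, so \eqref{eq:gap} applies.
\end{proof}

In particular, the algorithm is well defined for all runtimes.

\subsection{Backward-time estimates}

We use \eqref{eq:key} again, now with a lower bound for its second factor.

\begin{corollary}\label{cor:backward}
There is $N_0$ such that, for all $2\le j\le p$, $n_1\ge N_0$, $n_2\ge1$ and
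$0\neq z\in Z_j$,
\[
  \sin(z,V_j(0))\le Ce^{-\gamma_{j-1}n_2}.
\]
\end{corollary}

\begin{proof}
Let $\delta:=1/(\|R\|\,\|R^{-1}\|)$, $y:=L_{0,n_2}z\neq0$ and
$U:=L_{-n_1,n_2}W_{j-1}$. We have $y=\sum\xi_iy_i$ with $\xi$ supported on
$k_{j-1}<i\le k_j$. By \eqref{eq:flags}, every $u\in U$ has the form
$\sum\eta_iy_i$ with $\eta$ supported on $i\le k_{j-1}$. The $q_\alpha$ are
orthonormal and the two supports are disjoint, so
\[
  \|y-u\|=|R(\xi-\eta)|\ge|\xi|/\|R^{-1}\|\ge\delta\,|R\xi|=\delta\|y\|.
\]
Thus $\sin(y,U)\ge\delta$. By Corollary~\ref{cor:forward} there is $N_0$,
independent of $n_2$, such that $\dG(U,E_{j-1}(n_2))\le\delta/2$ for
$n_1\ge N_0$. Then $\sin(y,E_{j-1}(n_2))\ge\delta/2$ by \eqref{eq:triangle}.
The claim is now \eqref{eq:key} with index $j-1$, rate $\gamma_{j-1}$, times
$s=0$ and $t=n_2$, and $w=z$.
\end{proof}

\subsection{Convergence proof}

It remains to note that a vector close to both $E_j$ and $V_j$ is close to
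their intersection $Y_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All spaces and projections are taken at time $0$. Let $n_1\ge N_0$, and let
$z\in Z_j$ be a unit vector. We have $(P_j-P_{j-1})z\in Y_j$. Moreover, $I-P_j$
vanishes on $E_j$ and $P_{j-1}$ vanishes on $V_j$. Hence
\begin{align*}
  \dist(z,Y_j)&\le\|(I-P_j)z\|+\|P_{j-1}z\|\\
  &\le\|I-P_j\|\,\dist(z,E_j)+\|P_{j-1}\|\,\dist(z,V_j).
\end{align*}
The first term is at most $Ce^{-\gamma_jn_1}$ by \eqref{eq:flags} and
Corollary~\ref{cor:forward} with $t=0$. The second term vanishes for $j=1$, and
otherwise is at most $Ce^{-\gamma_{j-1}n_2}$ by Corollary~\ref{cor:backward}.
Since $\dim Z_j=\dim Y_j$, formula \eqref{eq:gap} gives \eqref{eq:tworates} for
$n_1\ge N_0$. Because $\dG\le1$, a larger $C$ covers $n_1<N_0$ as well.

By \eqref{eq:tworates}, the left side of \eqref{eq:main} is at most
$-\min(\gamma_{j-1},\gamma_j)$, where $\gamma_0:=\infty$. Neither $\Omega'$ nor
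$F$ depends on the $\gamma_i$. Letting $\gamma_i$ increase to
$\lambda_i-\lambda_{i+1}$, which may be infinite, proves \eqref{eq:main}.
\end{proof}

\section{Conclusions}

Beyond the MET, convergence of Ginelli's algorithm rests on the angle
inequality \eqref{eq:key} and on the transversality bound \eqref{eq:generic}.
The argument allows arbitrary multiplicities, infinitely many exponents,
non-injective propagators and $\kappa^*=-\infty$. It also shows the role of
each runtime. The past runtime $n_1$ resolves the gap below $\lambda_j$, and
the future runtime $n_2$ resolves the gap above it. As in \cite{N21}, we do not
quantify the prefactors, which depend on the trajectory and on the input.

\end{document}
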